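\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Space}{\mathsf{S}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\coAlgK}{\mathsf{coAlg}_{\K}}
\newcommand{\AlgT}{\mathsf{Alg}_{\T}}
\newcommand{\Cob}{\mathfrak{C}}
\newcommand{\capN}{\mathcal{N}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pc}[1]{\langle #1\rangle}
\DeclareMathOperator{\holim}{holim}
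\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}

\title[Coalgebra spectra]{Coalgebra spectra and the completion monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the homotopy theory of all coalgebra spectra over the comonad $\Si\Oi$: it is equivalent to the homotopy theory of algebras over the Bousfield-Kan integral completion monad on pointed spaces. No connectivity, nilpotence, or finiteness hypothesis is needed. The $1$-connected case is the theorem of Blomquist and Harper that stabilization satisfies homotopical descent. We also determine how far their theorem extends in its original form. Every connected coalgebra with first homotopy group $A$ is a suspension spectrum if and only if $A$ is a divisible torsion group. Every finite connected coalgebra of dimension at most two is a suspension spectrum, but there is one of dimension three that is not even a retract of a suspension spectrum.
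\end{abstract}

\maketitle

\section{Introduction}

We work with the $\infty$-categories $\Space_*$ of pointed spaces and $\Sp$ of spectra, so all limits and colimits are homotopy limits and colimits; Lurie \cite{HA} is our general reference. A spectrum is \emph{$k$-connective} if its homotopy groups vanish below degree $k$, and \emph{connected} if it is $1$-connective. A space is \emph{nilpotent} if each of its components is. The sphere spectrum is denoted by $\Sph$.

\subsection{Stabilization and the cobar construction}

The suspension spectrum of a pointed space is a coalgebra over the comonad $\K=\Si\Oi$. From any $\K$-coalgebra $Y$ one builds a cosimplicial pointed space $\Cob(Y)$, the cobar construction, with $\Cob(Y)^n=\Oi\K^nY$. Its totalization
\[
  \PP Y:=\holim_\Delta\Cob(Y)
\]
is right adjoint to stabilization:
\begin{equation}
\label{eq:adjunction}
  \Si\colon\Space_*\rightleftarrows\coAlgK\colon\PP .
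\end{equation}
Blomquist and Harper \cite{BH,BH2}, answering a question of Lawson, proved that \eqref{eq:adjunction} restricts to an equivalence between $1$-connected spaces and $1$-connected coalgebras.

\subsection{The completion monad}

Let $\T=\PP\Si$ be the monad of \eqref{eq:adjunction}. The space $\T X$ is the $\Oi\Si$-completion of $X$, which agrees with the Bousfield-Kan completion $\ZZ_\infty X$ (see \ref{sec:completion}). Call $X$ \emph{complete} if $X\to\T X$ is an equivalence. Nilpotent spaces are complete, so $\Si$ is known to be fully faithful on them.

The adjunction \eqref{eq:adjunction} is not an equivalence in general. The unit fails to be an equivalence at $S^1\vee S^1$. The counit fails at $\Si(S^1\vee S^1)$, because $H_2(\ZZ_\infty(S^1\vee S^1))$ is uncountable \cite{Bousfield_towers}. These examples leave two questions open. What are the coalgebras outside the $1$-connected range? Is each of them the suspension spectrum of some space, perhaps an incomplete one?

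\subsection{The main result}

The following theorem answers the first question.

\begin{thm}
\label{MainTheorem}
The functor $\PP=\holim_\Delta\Cob$ is monadic. That is, it induces an equivalence of $\infty$-categories
\[
  \coAlgK\xrightarrow{\ \simeq\ }\AlgT
\]
between all $\K$-coalgebra spectra and all algebras over the completion monad on pointed spaces. This equivalence carries $\Si X$ to the free algebra $\T X$.
\end{thm}

The answer to the second question is no. The next two theorems locate the point at which descent on objects breaks down, first in terms of the bottom homotopy group and then in terms of dimension. Here and below, equivalences and retracts of coalgebras are taken in $\coAlgK$.

\begin{thm}
\label{thm:range}
For an abelian group $A$, the following are equivalent.
\begin{itemize}
\item[(a)] $A$ is a divisible torsion group.
\item[(b)] $\Si$ is an equivalence from connected nilpotent pointed spaces with $H_1\cong A$ to connected coalgebras with $\pi_1\cong A$.
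\item[(c)] The counit $\Si\PP Y\to Y$ is an equivalence for every connected coalgebra $Y$ with $\pi_1Y\cong A$.
\item[(d)] Every connected coalgebra $Y$ with $\pi_1Y\cong A$ is a retract of the suspension spectrum of some pointed space.
\end{itemize}
\end{thm}

The theorem of Blomquist and Harper is statement (b) for $A=0$.

\begin{thm}
\label{thm:finite}
\begin{itemize}
\item[(a)] Let $Y$ be a connected coalgebra with $H_1Y$ finitely generated, $H_2Y$ free, and $H_iY=0$ for $i>2$. Then $Y$ is equivalent to the suspension spectrum of a pointed space.
\item[(b)] There is a coalgebra whose underlying spectrum has four $1$-cells, four $2$-cells, and one $3$-cell, and which is not a retract of the suspension spectrum of any pointed space.
\end{itemize}
\end{thm}

\subsection{Classification and characterization theorems}

Theorem \ref{MainTheorem} has the following consequences.

\begin{thm}[Classification theorem]
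\label{thm:classification}
Two coalgebras $Y,Y'$ are equivalent if and only if $\PP Y$ and $\PP Y'$ are equivalent $\T$-algebras. A map of coalgebras $f$ is an equivalence if and only if $\PP f$ is an equivalence of spaces.
\end{thm}

\begin{thm}[Characterization theorem]
\label{thm:characterization}
Let $Y$ be any coalgebra.
\begin{itemize}
\item[(a)] $Y$ is a suspension spectrum if and only if the $\T$-algebra $\PP Y$ is free.
\item[(b)] The counit $\Si\PP Y\to Y$ is an equivalence if and only if the space $\PP Y$ is complete.
\item[(c)] $\Si$ is an equivalence from nilpotent pointed spaces to the coalgebras $Y$ for which $\PP Y$ is nilpotent.
\end{itemize}
\end{thm}

\subsection{Strategy of attack and related work}

The proof in \cite{BH}, set in the descent framework of Hess \cite{Hess} and Arone-Ching \cite{Arone_Ching}, commutes $\Si$ past the totalization of $\Cob(Y)$. It uses that the layers of the $\Tot$ tower become increasingly connected. For a connected coalgebra the layers are in general only connected, and the interchange is false. We commute a different colimit past the totalization. For connected coalgebras $Y_\bullet$ we show that
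\[
  |\holim_\Delta\Cob(Y_\bullet)|\simeq\holim_\Delta\Cob(|Y_\bullet|),
\]
and for this, connected layers are enough. A separate argument splits an arbitrary coalgebra into components. The counterexamples are obtained by attaching cells along maps that exist only after completion. They are detected by twisted cup products, which have finite tensor rank on any singular cycle.

The comparison of $\Oi\Si$-completion with $\ZZ_\infty$ goes back to Carlsson \cite{Carlsson}; see also Arone-Kankaanrinta \cite{Arone_Kankaanrinta} and Bousfield \cite{Bousfield_cosimplicial}. Bachmann-Engelmann-Mattis \cite{BEM} extend the convergence of such resolutions on nilpotent objects to sheaves and to equivariant and motivic spaces. Coherent monad structures on $\ZZ_\infty$ were constructed by Bauer-Libman \cite{Bauer_Libman} and Farjoun-Ivanov \cite{Farjoun_Ivanov}. These works concern the unit of \eqref{eq:adjunction} and the monad itself. Closer to the counit are Bousfield's convergence theorems for the homology of a totalization \cite{Bousfield_homology}, and the work of Bachmann-Burklund \cite{Bachmann_Burklund} on $p$-complete nilpotent spaces and $\mathbb{E}_\infty$-coalgebras.

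Two ideas below have precedents in operadic Koszul duality. Heuts \cite[\S14]{Heuts} uses connectivity estimates to show that primitives are conservative on connected coalgebras. The principle that general coalgebras should correspond to algebras over a completed monad appears, for chain complexes, in Le Grignou-Lejay \cite{LeGrignou_Lejay} and Petersen-Roca i Lucio-Yalin \cite{PRY}. The proof of Theorem \ref{thm:finite}(a) uses Bousfield's observation \cite{Bousfield_towers} that the $H\ZZ$-localization of a finitely generated free group maps onto its pronilpotent completion; we include the short argument.

\subsection{Organization of the paper}

Section \ref{sec:outline} reduces Theorems \ref{MainTheorem} and \ref{thm:range} to five statements. Four of them are proved in Section \ref{sec:analysis}. The fifth is proved in Section \ref{sec:examples}, along with Theorem \ref{thm:finite}. Section \ref{sec:background} states the standard results that we use and relates our coalgebras to the point-set coalgebras of \cite{BH}.

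\section{Outline of the argument}
\label{sec:outline}

For a coalgebra $Y$, let $\Pi(Y)\subset\pi_0Y$ be the equalizer of the two coface maps $\pi_0\Cob(Y)^0\rightrightarrows\pi_0\Cob(Y)^1$. It consists of the elements $a$ that the coaction sends to $[a]\in\pi_0\K Y=\tilde\ZZ[\pi_0Y]$. The next four results are proved in Section \ref{sec:analysis}.

\begin{thm}
\label{thm:pi0}
For every coalgebra $Y$, the map $\pi_0\PP Y\to\pi_0Y$ is injective with image $\Pi(Y)$, and the nonzero elements of $\Pi(Y)$ form a basis of $\pi_0Y$. For every pointed space $X$, the unit $X\to\T X$ is a bijection on $\pi_0$ and restricts to the completion map on each component.
\end{thm}

\begin{thm}
\label{thm:conservative}
The functor $\PP$ is conservative.
\end{thm}

\begin{thm}
\label{thm:realization}
If $Y_\bullet$ is a simplicial coalgebra such that the simplicial set $\Pi(Y_\bullet)$ is constant, then $|\PP Y_\bullet|\to\PP|Y_\bullet|$ is an equivalence.
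\end{thm}

\begin{thm}
\label{thm:divisible}
If $Y$ is a connected coalgebra and $\pi_1Y$ is a divisible torsion group, then $\PP Y$ is connected and nilpotent.
\end{thm}

The last ingredient is proved in Section \ref{sec:examples}.

\begin{thm}
\label{thm:counterexample}
If $A$ is not a divisible torsion group, then there is a connected coalgebra $Y$ with $\pi_1Y\cong A$ that is not a retract of a suspension spectrum.
\end{thm}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
We follow the proof of the Barr-Beck theorem \cite[\S4.7.3]{HA}. Let $\tilde\PP\colon\coAlgK\to\AlgT$ be the lift of $\PP$. Every $\T$-algebra $Z$ is the realization of its bar resolution $Z_\bullet=\T^{\bullet+1}Z$ by free algebras, and this resolution splits in $\Space_*$. Since $\coAlgK$ has colimits, $\tilde\PP$ has a left adjoint $F$ with $F(\T X)\simeq\Si X$. The unit $\id\to\tilde\PP F$ is an equivalence on free algebras.

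By Theorem \ref{thm:pi0} the unit of $\T$ is a bijection on $\pi_0$. Hence so is the structure map of any $\T$-algebra, being left inverse to the unit. It follows that $\Pi(FZ_\bullet)\cong\pi_0Z_\bullet$ is constant. By Theorem \ref{thm:realization}, the unit
\[
  Z\simeq|Z_\bullet|\simeq|\PP FZ_\bullet|\longrightarrow\PP|FZ_\bullet|\simeq\PP FZ
\]
is an equivalence. Since $\tilde\PP$ is conservative by Theorem \ref{thm:conservative}, a triangle identity shows that the counit is an equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:classification} and \ref{thm:characterization}]
Theorems \ref{thm:classification} and \ref{thm:characterization}(a) are immediate. Applying $\PP$ to the counit gives a left inverse of $\PP Y\to\T\PP Y$, so \ref{thm:characterization}(b) follows from conservativity. Nilpotent spaces are complete, by \ref{sec:completion} and Theorem \ref{thm:pi0}, so (c) follows from (b).
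\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Theorems \ref{thm:divisible} and \ref{thm:characterization}(c) show that (a) implies (b). The counit is an equivalence at the suspension spectrum of a complete space, so (b) implies (c). Clearly (c) implies (d), and (d) implies (a) by Theorem \ref{thm:counterexample}.
\end{proof}

\section{Homotopical analysis}
\label{sec:analysis}

\subsection{Estimates for codegeneracy cubes}

Let $\varepsilon\colon\K\to\id$ be the counit. Define functors on spectra by
\[
  L_0E=E,\qquad
  L_{n+1}E=\fib\bigl(L_n\K E\xrightarrow{L_n\varepsilon}L_nE\bigr).
\]
Thus $L_nE$ is the total fiber of the $n$-cube with initial vertex $\K^nE$ obtained by applying $\varepsilon$ to the various factors. For a coalgebra $Y$, applying $\Oi$ to this cube gives the codegeneracy $n$-cube of $\Cob(Y)$. Write $\PP_nY=\holim_{\Delta^{\leq n}}\Cob(Y)$, so that $\PP_0Y=\Oi Y$. By \ref{sec:towers} there are natural fiber sequences
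\begin{equation}
\label{eq:layers}
  \Oi\Sigma^{-n}L_nY\longrightarrow\PP_nY\longrightarrow\PP_{n-1}Y .
\end{equation}

\begin{prop}
\label{prop:relative}
Let $G$ be a functor from $k$-connective spectra to $c$-connective spectra that preserves realizations. If $f\colon E\to E'$ is a map of $k$-connective spectra with $r$-connective cofiber, where $r\geq k$, then $Gf$ has $(c+r-k)$-connective cofiber.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=k$ being clear. Let $r>k$. The fiber $W$ of $f$ is $(r-1)$-connective. The \v{C}ech nerve $E_\bullet$ of $f$ has realization $E'$, and its terms $E_m\simeq E\oplus W^{\oplus m}$ are $k$-connective. The iterated degeneracy $E\to E_m$ has $(r-1)$-connective cofiber. By induction, the simplicial spectrum $\cof(GE\to GE_\bullet)$ is degreewise $(c+r-k-1)$-connective. It also vanishes in degree $0$. Its realization $\cof(Gf)$ is therefore $(c+r-k)$-connective.
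\end{proof}

For $k=2$, part (b) of the next proposition is the estimate for codegeneracy cubes in \cite{BH}. We mostly need $k=1$ and the relative statement (c).

\begin{prop}
\label{prop:estimates}
Let $k\geq1$ and $n\geq0$.
\begin{itemize}
\item[(a)] $L_n$ preserves realizations of $k$-connective spectra.
\item[(b)] If $E$ is $k$-connective, then $L_nE$ is $k(n+1)$-connective.
\item[(c)] If a map $f$ of $k$-connective spectra has $r$-connective cofiber, where $r\geq k$, then $L_nf$ has $(kn+r)$-connective cofiber.
\end{itemize}
\end{prop}

\begin{proof}
The functor $\K$ preserves $k$-connective spectra and, by \ref{sec:realizations}(i), their realizations. Fibers of spectra commute with colimits, so (a) follows. For each $n$, (b) implies (c) by Proposition \ref{prop:relative}.

We prove (b) by induction, the case $n=0$ being trivial. On homotopy groups, $\varepsilon\colon\K E\to E$ is left inverse to the stabilization map of $\Oi E$. By the Freudenthal theorem it is therefore bijective in degrees below $2k$, and it is surjective in all degrees. So its cofiber is $(2k+1)$-connective. By (c), the cofiber of $L_n\varepsilon$ is $(kn+2k+1)$-connective. Hence its fiber $L_{n+1}E$ is $k(n+2)$-connective.
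\end{proof}

\subsection{Connected coalgebras}

We first prove Theorems \ref{thm:conservative} and \ref{thm:realization} for connected coalgebras.

\begin{prop}
\label{prop:connected}
Let $f\colon Y\to Y'$ be a map of connected coalgebras.
\begin{itemize}
\item[(a)] The spaces $\PP_nY$ and $\PP Y$ are connected, and $\pi_1\PP Y\to\pi_1Y$ is surjective.
\item[(b)] If $\cof(f)$ is $r$-connective with $r\geq2$, then $\pi_{r-1}\fib(\PP f)\to\pi_{r-1}\fib(f)$ is surjective.
\item[(c)] If $\PP f$ is an equivalence, then so is $f$.
\item[(d)] $\PP$ preserves realizations of simplicial connected coalgebras.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{prop:estimates}(b), the fibers in \eqref{eq:layers} are connected. So $\{\PP_nY\}$ is a tower of connected spaces that is surjective on $\pi_1$, and (a) follows from the Milnor sequence.

For (b), the fiber of $\fib(\PP_nf)\to\fib(\PP_{n-1}f)$ is $\Oi\Sigma^{-n}\fib(L_nf)$. Its homotopy vanishes below degree $r-1$, by Proposition \ref{prop:estimates}(c). The tower $\{\pi_{r-1}\fib(\PP_nf)\}$ therefore consists of surjections. Its bottom term is $\pi_{r-1}\fib(f)$, and $\pi_{r-1}\fib(\PP f)$ maps onto its limit.

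For (c), part (a) shows that $\pi_1f$ is surjective, so $\cof(f)$ is $2$-connective. If $\cof(f)$ is $r$-connective with $r\geq 2$, then (b) shows that it is $(r+1)$-connective. Hence $\cof(f)\simeq0$.

For (d), the functor $\Sigma^{-n}L_n$ preserves realizations of connected spectra and takes connected values. So the fiber in \eqref{eq:layers} preserves realizations, by \ref{sec:realizations}(i). The base in \eqref{eq:layers} is connected, so \ref{sec:realizations}(ii) and induction show that every $\PP_n$ preserves realizations. Finally, $\PP Y$ is naturally the pullback of a diagram
\[
  \textstyle\prod_n\PP_nY\longrightarrow\prod_n\PP_nY\times\prod_n\PP_nY\longleftarrow\prod_n\PP_nY
\]
of connected spaces. Realization commutes with these products by \ref{sec:realizations}(iii), and with the pullback by \ref{sec:realizations}(ii).
\end{proof}

\subsection{Components of a coalgebra}

Let $Y$ be any coalgebra. It is a retract of $\K Y$ as a spectrum, so it is $0$-connective. Put $C=\Cob(Y)$. For $a\in\pi_0Y$, let $C_a^n\subset C^n$ be the preimage of the component $a$ of $C^0=\Oi Y$ under the iterated codegeneracy $C^n\to C^0$. Since $[0]$ is terminal in $\Delta$, this defines a decomposition $C=\coprod_aC_a$ of unpointed cosimplicial spaces.

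Set $D_0=C_0$, and $D_a=(C_a)_+$ for $a\neq0$. Then $C=\bigvee_aD_a$, and each $D_a$ is a retract of $C$. The limit
\[
  Y\pc{a}:=\Tot\Si D_a
\]
therefore exists in $\coAlgK$ as a retract of $Y\simeq\Tot\Si C$. The cone $Y\pc{a}\to\Si D_a$ is a retract of the cone $Y\to\Si C$, so it is absolute in the sense of \ref{sec:coalgebras}.

\begin{prop}
\label{prop:components}
\begin{itemize}
\item[(a)] The map $\bigvee_{a\in\Pi(Y)}Y\pc{a}\to Y$ is an equivalence. The coalgebra $Y\pc{0}$ is connected. For $0\neq a\in\Pi(Y)$, the group $\pi_0Y\pc{a}$ is infinite cyclic, generated by $a$.
\item[(b)] The components of $\PP Y$ are the spaces $\Tot C_a$ with $a\in\Pi(Y)$, and $\Tot C_0\simeq\PP(Y\pc{0})$.
\item[(c)] Let $a\neq0$ and $y\in\Tot C_a$. The cofiber $Y\pc{a}/y$ of the corresponding map $\Sph\to Y\pc{a}$ is a connected coalgebra, and $\PP(Y\pc{a}/y)$ is $\Tot C_a$ pointed at $y$.
\end{itemize}
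These identifications are natural for maps of coalgebras that are bijective on $\Pi$ and, in (c), preserve the chosen point.
\end{prop}

\begin{proof}
(a) By absoluteness, $\pi_*Y\pc{a}$ is the equalizer of
\[
  d^0,d^1\colon\pi_*\Si D_a^0\longrightarrow\pi_*\Si D_a^1,
\]
and likewise for $Y$. Equalizers commute with direct sums, so $Y$ is the sum of all the $Y\pc{a}$.

If $a\notin\Pi(Y)$, then $d^0$ and $d^1$ carry the connected space $C_a^0$ into different components of $C_a^1$. The displayed maps are then injections into different summands, so $Y\pc{a}\simeq0$. In this case $\Tot C_a$ is empty. If $a\in\Pi(Y)$, the displayed maps agree on $\pi_0$. Hence $\pi_0Y\pc{a}\cong\pi_0\Si D_a^0$. This group is $0$ if $a=0$, and is otherwise $\ZZ$, generated by $[a]$. This proves (a).

(b) We have $\PP Y=\coprod_a\Tot C_a$. Proposition \ref{prop:resolution} gives $\Tot C_0\simeq\PP(Y\pc{0})$, which is connected by Proposition \ref{prop:connected}(a). It remains to show that $\Tot C_a$ is nonempty and connected for $0\neq a\in\Pi(Y)$.

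Since we do not yet have a base point, we use the adjunction
\[
  \Si_+\colon\Space\rightleftarrows\Sp_{/\Sph}\colon R
\]
on unpointed spaces. Here $R(E\to\Sph)$ is the fiber of $\Oi E\to\Oi\Sph$ over $1$. Let $\K'=\Si_+R$. For a spectrum $W$ there are natural equivalences
\begin{equation}
\label{eq:augmented}
  R(\Sph\oplus W)\simeq\Oi W,\qquad \K'(\Sph\oplus W)\simeq\Sph\oplus\K W,
\end{equation}
under which the counit of $\K'$ becomes $\id\oplus\varepsilon$.

Each $C_a^n$ is a nonempty union of components of an infinite loop space. It is thus a retract of a value of $R$, and so it is the totalization of its resolution $(R\Si_+)^{\bullet+1}C_a^n$. Interchanging totalizations gives
\[
  \Tot C_a\simeq\Tot Z,\qquad
  Z^m:=\holim_{[n]\in\Delta}R(\K')^m\Si_+C_a^n .
\]
The cone $Y\pc{a}\to\Si_+C_a$ lies over $\Sph$, and $Y\pc{a}\to\Sph$ is an isomorphism on $\pi_0$. Choose a section of this map of spectra. It identifies the cone, over $\Sph$, with $\Sph\oplus(E\to E^\bullet)$, where $E$ is connected. The cone $E\to E^\bullet$ is a retract of an absolute cone, so it is absolute. Therefore $Z^m\simeq R(\K')^m(\Sph\oplus E)$, with codegeneracies induced by the counit of $\K'$.

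By \eqref{eq:augmented}, the $m$-th matching map of $Z$ is $\Oi$ of a map of spectra with fiber $L_mE$. By Proposition \ref{prop:estimates}(b), all fibers of this matching map are nonempty and $m$-connected. Hence $\Tot Z$ is nonempty and connected, by \ref{sec:towers}.

(c) The point $y$ makes $C_a$ a cosimplicial pointed space, namely the cofiber of $S^0\to D_a$. We obtain a cone $Y\pc{a}/y\to\Si C_a$ of coalgebras. On underlying spectra it is a retract of $Y\pc{a}\to\Si D_a$, because the map from $\Sph$ is split by the augmentation. So it is absolute, and $Y\pc{a}/y$ is connected by (a). Each $C_a^n$ is a pointed retract of an infinite loop space, after translating the base point. Proposition \ref{prop:resolution} now gives (c).

Naturality holds because a map $f\colon Y\to Y'$ carries $\Cob(Y)_a$ into $\Cob(Y')_{f_*a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi0}]
The statements about $Y$ are contained in Proposition \ref{prop:components}. Let $Y=\Si X$. The nonbase components of $X$ form a basis of $\pi_0Y$ that is contained in the basis $\Pi(Y)\smallsetminus\{0\}$. Hence $\pi_0X=\Pi(Y)$.

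The coaugmentation $X\to\Cob(Y)$ carries the component $X_a$ into $C_a$. So the decomposition of $Y$ in Proposition \ref{prop:components}(a) is the one given by the components of $X$. In particular $Y\pc{0}\simeq\Si X_0$, and $Y\pc{a}/y\simeq\Si(X_a,y)$ for $a\neq 0$ and $y\in X_a$. Now apply parts (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conservative}]
Suppose that $f\colon Y\to Y'$ induces an equivalence on $\PP$. Then $f$ is bijective on $\Pi$. Choose a point $y$ in each nonbase component of $\PP Y$. By Propositions \ref{prop:components} and \ref{prop:connected}(c), the maps
\[
  Y\pc{0}\to Y'\pc{0},\qquad Y\pc{a}/y\to Y'\pc{f_*a}/f(y)
\]
are equivalences. Hence so are the maps $Y\pc{a}\to Y'\pc{f_*a}$, and so is their sum $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Let $Y=|Y_\bullet|$. By Theorem \ref{thm:pi0}, the simplicial group $\pi_0Y_\bullet$ is constant, so $\pi_0Y_m\to\pi_0Y$ is an isomorphism. It carries the basis $\Pi(Y_m)\smallsetminus\{0\}$ into, and therefore onto, the basis $\Pi(Y)\smallsetminus\{0\}$. The equivalence $|Y_\bullet|\to Y$ is then the sum of the maps $|Y_\bullet\pc{a}|\to Y\pc{a}$, so each of these is an equivalence.

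For $a\neq0$, choose a point $y$ in the corresponding component of $\PP Y_0$. Its degeneracies and its image give compatible points of all the $\PP Y_m$ and of $\PP Y$. We get $|Y_\bullet\pc{a}/y|\simeq Y\pc{a}/y$. By Propositions \ref{prop:components} and \ref{prop:connected}(d), the map $|\PP Y_\bullet|\to\PP Y$ is an equivalence over each component of $\PP Y$.
\end{proof}

\subsection{Divisible torsion groups}

When $\pi_1Y$ is divisible torsion, the estimates improve enough to force nilpotence.

\begin{proof}[Proof of Theorem \ref{thm:divisible}]
The rationalization $Y_\QQ$ and all the $p$-completions $Y^\wedge_p$ are $2$-connective. The functor $\K$ preserves rational equivalences and mod $p$ equivalences between connected spectra \cite[Ch.~V, VI]{BK}. Hence so does $L_n$. By Proposition \ref{prop:estimates}(b) with $k=2$, the spectra $(L_nY)_\QQ$ and $(L_nY)/p$ are $(2n+2)$-connective. For $i\leq2n$, the group $\pi_iL_nY$ is thus both torsion and torsion free, so it vanishes.

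It follows that the fiber in \eqref{eq:layers} is $n$-connected. Hence the connectivity of $\PP Y\to\PP_nY$ tends to infinity with $n$. Each $\PP_nY$ is the limit of a punctured cube of infinite loop spaces. It is nilpotent, because pullbacks of nilpotent spaces are nilpotent \cite[\S4.4]{May_Ponto}. So $\PP Y$ is nilpotent, and it is connected by Proposition \ref{prop:connected}(a).
\end{proof}

\section{Coalgebras that are not suspension spectra}
\label{sec:examples}

\subsection{The obstruction}
\label{sec:obstruction}

Every coalgebra map $\Si X\to Y$ factors through the counit. So if $Y$ is a retract of a suspension spectrum, then $H_*\PP Y\to H_*Y$ is surjective in positive degrees. We will exhibit classes outside the image.

We test such classes against nilpotent spaces $N$. Since $N$ is complete,
\begin{equation}
\label{eq:maps_to_nilpotent}
  \Map_{\coAlgK}(\Si X,\Si N)\simeq\Map_{\Space_*}(X,N)
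\end{equation}
for all $X$. In particular, for any coalgebra map $Y\to\Si N$, the composite $\Si\PP Y\to Y\to\Si N$ is the stabilization of a map of spaces $\PP Y\to N$.

\subsection{An infinite sum of Whitehead products}

The first construction attaches one cell along a sum that converges only in the completion.

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
There is a complete discrete valuation ring $R$, with uniformizer $\varpi$, and a nontrivial character $\chi\colon A\to1+\varpi R$. Indeed, if $A$ is not divisible, then it maps onto some $\ZZ/p$, and we take $R=\ZZ_p[\zeta_p]$. Otherwise there is a nonzero map $h\colon A\to\QQ$, and we take $R=\QQ[[\varpi]]$ and $\chi(a)=(1+\varpi)^{h(a)}$. Fix $g\in A$ with $\lambda:=\chi(g)-1\neq0$, and write $R_k=R/\varpi^k$.

\emph{The coalgebra.} Let $X=K(A,1)\vee\bigvee_{l\geq1}(S^2\vee S^2)$, and let $\iota_l,\iota_l'\in\pi_2X$ be the inclusions of the spheres. Put
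\[
  \alpha_m=\sum_{l=1}^m\,[(g-1)^l\iota_l,\iota_l']\in\pi_3X .
\]
Under any map from $X$ to a nilpotent space, the images of the $\alpha_m$ are eventually constant. Their eventual values in the spaces $\ZZ_nX$ form an element of $\lim_n\pi_3\ZZ_nX$. Lift this element to $\alpha\in\pi_3\T X$.

By \ref{sec:completion}(ii), for any map $X\to N$ with $N$ nilpotent, the image of $\alpha$ in $\pi_3\T N\cong\pi_3N\cong\lim_n\pi_3\ZZ_nN$ is the eventual value of the images of the $\alpha_m$. Let $Y$ be the cofiber of the coalgebra map $\Si S^3\to\Si X$ adjoint to $\alpha$. Then $Y$ is connected and $\pi_1Y\cong A$.

Taking for $X\to N$ a map to $K(H_3X,3)$ that is an isomorphism on $H_3$, we see that $\Si S^3\to\Si X$ is zero on homology. So there is a class $c\in H_4Y$ of degree one on the new cell.

\emph{The test spaces.} Let $A$ act on
\[
  M=R(\chi)^{\NN}\times R(\chi^{-1})^{\NN},
\]
and let $N$ be the Borel construction $K(M,2)_{hA}$. Define $N_k$ in the same way using $R_k$. Each $N_k$ is nilpotent, and $N\simeq\lim_kN_k$. The coordinates of $M$ give classes
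\[
  u_i\in H^2(N;R(\chi)),\qquad v_j\in H^2(N;R(\chi^{-1}))
\]
that vanish on the zero section $K(A,1)\to N$. We use the same letters for the corresponding classes on $N_k$.

Let $\phi\colon X\to N$ be the zero section on $K(A,1)$, and let it send $\iota_l$ and $\iota_l'$ to the $l$-th unit vectors of the two factors of $M$. Since $\Omega^3N_k\simeq*$, \eqref{eq:maps_to_nilpotent} shows that $\phi$ extends uniquely to coalgebra maps $\psi_k\colon Y\to\Si N_k$. These are compatible as $k$ varies. We claim that
\begin{equation}
\label{eq:infinite_rank}
  \langle u_i\cup v_j,(\psi_k)_*c\rangle=\pm\delta_{ij}\lambda^i\quad\text{in }R_k,
\end{equation}
with a sign independent of $k$.

To see this, let $\tilde N$ be the fiber of $u_i\cup v_j\colon N_k\to K(R_k,4)$. It is nilpotent, and $\pi_3\tilde N\cong R_k$. The Whitehead product of $z,z'\in\pi_2\tilde N$ is $\pm(u_i(z)v_j(z')+u_i(z')v_j(z))$. The map $X\to N_k$ lifts to $\tilde N$, because $u_i\cup v_j$ vanishes on the zero section. The lift carries $\alpha$ to $\beta=\pm\delta_{ij}\lambda^i$.

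Passing to cofibers gives a coalgebra map $Y\to\Si(\tilde N\cup_\beta e^4)$ of degree one on the new cell. The projection $\tilde N\to N_k$ extends over $e^4$, and by uniqueness the resulting composite is $\psi_k$. On $\tilde N\cup_\beta e^4$, the class $u_i\cup v_j$ comes from a class relative to $\tilde N$. Its value on $e^4$ is $\pm\beta$, by the homotopy sequence of the fibration defining $\tilde N$. This proves \eqref{eq:infinite_rank}.

\emph{The contradiction.} Suppose that $c$ lifts to $H_4\PP Y$. The maps $\psi_k$ induce compatible maps $\PP Y\to N_k$, and hence a map $\PP Y\to N$. We obtain $c'\in H_4N$ with $\langle u_i\cup v_j,c'\rangle=\pm\delta_{ij}\lambda^i$ in $R$. This matrix has infinite rank over the fraction field of $R$.

On the other hand, $c'$ is represented by a finite sum of singular simplices. By the Alexander-Whitney formula, each simplex contributes a matrix of rank at most one. So $c$ does not lift, and \ref{sec:obstruction} completes the proof.
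\end{proof}

\subsection{An identity in a completed free group}

The finite example requires some algebra. Let $\Phi$ be the free group on $x_0=t,x_1,x_2,x_3$. Write $\gamma_a$ for its lower central series and $\hat\Phi=\lim_a\Phi/\gamma_a$. We use $[x,y]=xyx^{-1}y^{-1}$.

Let $\Lambda=\ZZ[t^{\pm1}]$ and $\Gamma=\Lambda^3\rtimes\langle t\rangle$. The three coordinates are crossed homomorphisms $u_1,u_2,u_3\colon\Gamma\to\Lambda$. Let $\tilde\Gamma$ be the extension of $\Gamma$ by $\Lambda\otimes\Lambda$ with cocycle $u_2\cup u_3$. Explicitly, $\tilde\Gamma$ is the semidirect product with $\langle t\rangle$, acting diagonally, of the group $\Lambda^3\times(\Lambda\otimes\Lambda)$ with multiplication
\[
  (p,z)(p',z')=(p+p',\,z+z'+p_2\otimes p_3').
\]
Replacing $\Lambda$ by $\Lambda_k=\Lambda/(t-1)^k$ gives nilpotent quotients $\Gamma_k$ and $\tilde\Gamma_k$. Map $\Phi$ to $\tilde\Gamma$ by sending $t$ to $t$ and $x_i$ to the $i$-th unit vector, for $i=1,2,3$. This induces homomorphisms $\hat\Phi\to\tilde\Gamma_k$.

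Identify $\Lambda\otimes\Lambda$ with
\[
  B=\ZZ[t_2^{\pm1},t_3^{\pm1}]=\ZZ[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]/(t_1t_2t_3-1).
\]
The second description exhibits $B$ as the coinvariants of $t$ on $\Lambda^{\otimes3}$. Let $J\subset B$ be the augmentation ideal, and let $\hat B=\ZZ[[t_2-1,t_3-1]]$ be the $J$-adic completion.

\begin{prop}
\label{prop:identity}
For every $f\in\hat B$ there are $r_0,r_1,r_2,r_3\in\hat\Phi$ such that
\[
  [x_0,r_0][x_1,r_1][x_2,r_2][x_3,r_3]=1
\]
and such that, for every $k$, the image of each $r_i$ in $\tilde\Gamma_k$ lies in $\Lambda_k\otimes\Lambda_k$, and the image of $r_1$ is the reduction of $f$.
\end{prop}

\begin{proof}
Let $\capN_1$ be the normal closure of $x_1,x_2,x_3$. Put
\[
  \capN_{a+1}=[\Phi,\capN_a],\qquad
  R_m=\prod_{a+b=m}[\capN_a,\capN_b]\subset\gamma_m\quad(m\geq2).
\]
The map $\Phi\to\tilde\Gamma$ restricts to a homomorphism $\mu\colon R_2\to B$. The image of $\capN_a$ in $\Gamma$ lies in $(t-1)^{a-1}\Lambda^3$, so $\mu(R_m)\subset J^{m-2}$.

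The three subgroup lemma gives $[\Phi,R_m]\subset R_{m+1}$ and $[\gamma_a,R_n]\subset[\Phi,R_{n+a-1}]$. Hence
\[
  Q_m:=[\Phi,R_m]/[\Phi,R_{m+1}]
\]
is central in $\Phi/[\Phi,R_{m+1}]$; we write it additively. For $y\in\gamma_a$ and $w\in R_n$ with $a+n=m+1$, let $\{y,w\}\in Q_m$ be the class of $[y,w]$. It is additive in each variable, and depends only on $y$ modulo $\gamma_{a+1}$ and $w$ modulo $R_{n+1}$. Consequently
\[
  \partial\colon R_m^4\to Q_m,\qquad\partial(s_0,\dots,s_3)=\textstyle\sum_i\{x_i,s_i\},
\]
is a surjective homomorphism.

We claim that $s\mapsto\mu(s_1)$ maps $\ker\partial$ onto $J^{m-2}/J^{m-1}$. The Hall-Witt identity
\[
  [[x,y],yzy^{-1}]\,[[y,z],zxz^{-1}]\,[[z,x],xyx^{-1}]=1
\]
gives the following two relations in $Q_m$:
\begin{gather*}
  \{y_1,[y_2,y_3]\}+\{y_2,[y_3,y_1]\}+\{y_3,[y_1,y_2]\}=0,\\
  \{[t,y],w\}=\{t,[y,w]\}-\{y,[t,w]\}.
\end{gather*}
In the first, $y_i\in\capN_{a_i}$ with $a_1+a_2+a_3=m+1$. In the second, $y\in\gamma_a$ and $w\in R_{m-a}$.

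Let $b+c=m-2$. Take $y_1=x_1$, and let $y_2$ and $y_3$ be obtained from $x_2$ and $x_3$ by applying $[t,-]$ respectively $b$ and $c$ times. By repeated use of the second relation,
\[
  \{y_2,[y_3,y_1]\}\in\{t,R_m\}+\{x_2,R_m\},\qquad
  \{y_3,[y_1,y_2]\}\in\{t,R_m\}+\{x_3,R_m\}.
\]
The first relation therefore yields $s\in\ker\partial$ with $s_1=[y_2,y_3]$. For this element $\mu(s_1)=(t_2-1)^b(t_3-1)^c$. These monomials span $J^{m-2}/J^{m-1}$, which proves the claim.

For $r\in R_2^4$, write $e(r)=[x_0,r_0]\cdots[x_3,r_3]$. We construct $r^{(m)}\in R_2^4$ with
\[
  e(r^{(m)})\in[\Phi,R_m],\qquad \mu(r_1^{(m)})\equiv f\pmod{J^{m-2}},
\]
starting from $r^{(2)}=1$. For $s\in R_m^4$, the class of $e(r^{(m)}s)$ in $Q_m$ is that of $e(r^{(m)})$ plus $\partial(s)$. Choose $s$ so that this class vanishes. By the claim, we can multiply $s$ by an element of $\ker\partial$ so that also $\mu(r_1^{(m)}s_1)\equiv f$ modulo $J^{m-1}$. Set $r^{(m+1)}=r^{(m)}s$. Since $R_m\subset\gamma_m$, the sequence converges in $\hat\Phi^4$, and its limit has the required properties.
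\end{proof}

\begin{prop}
\label{prop:generic}
Let $\hat\Lambda=\ZZ[[t-1]]$. Some $f\in\hat B$ is not a finite sum of products $p(t_1)q(t_2)z(t_3)$ with $p,q,z\in\hat\Lambda$.
\end{prop}

\begin{proof}
The ring $B/(2,J^d)$ has $2^{d(d+1)/2}$ elements. Sums of $n$ such products represent at most $2^{3nd}$ of them. Letting $d\to\infty$, we see that these sums lie in a set of Haar measure zero in the compact group $\hat B/2$. A countable union of such sets is not all of $\hat B/2$.
\end{proof}

\subsection{Finite coalgebras}

We use the identity of Proposition \ref{prop:identity} to glue a handlebody to a wedge of circles.

\begin{proof}[Proof of Theorem \ref{thm:finite}(b)]
Take $f$ as in Proposition \ref{prop:generic}, and $r_0,\dots,r_3$ as in Proposition \ref{prop:identity}. Let $V$ be a handlebody of genus four, with
\[
  \pi_1\partial V=\langle a_0,b_0,\dots,a_3,b_3\mid\textstyle\prod_i[a_i,b_i]\rangle .
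\]
Here $b_i$ bounds a meridian disk $\Delta_i$, and $\pi_1V$ is free on the $a_i$. Let $X=K(\Phi,1)$ be a wedge of four circles, so that $\T X\simeq K(\hat\Phi,1)$ by \ref{sec:completion}(iii). The assignment $a_i\mapsto x_i$, $b_i\mapsto r_i$ defines a map $\partial V\to\T X$, and hence a coalgebra map $\Si\partial V\to\Si X$. Let $Y$ be the pushout of
\[
  \Si X\longleftarrow\Si\partial V\longrightarrow\Si V
\]
in $\coAlgK$. The pair $(V,\partial V)$ has four $2$-cells and one $3$-cell, so the underlying spectrum of $Y$ has the stated cells. Since $H_2X=0$, there is a class $c\in H_3Y$ mapping to the fundamental class $[V]\in H_3(V,\partial V)$.

Let $Z_k=K(\tilde\Gamma_k,1)\cup_{\partial V}V$, formed using $\hat\Phi\to\tilde\Gamma_k$. Since $\tilde\Gamma_k$ is nilpotent, \eqref{eq:maps_to_nilpotent} gives a map of pushouts $Y\to\Si Z_k$. The $r_i$ die in $\Gamma_k$, so the map $K(\tilde\Gamma_k,1)\to K(\Gamma_k,1)$ extends over $Z_k$. Let
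\[
  \psi_k\colon Y\to\Si Z_k\to\Si K(\Gamma_k,1)
\]
be the composite. By \eqref{eq:maps_to_nilpotent} and the surjectivity of $\pi_1\partial V\to\pi_1V$, a coalgebra map $Y\to\Si K(\Gamma_k,1)$ is determined by its restriction to $\Si X$. Hence the $\psi_k$ are compatible.

Let $B_k$ be the coinvariants of $t$ on $\Lambda_k^{\otimes3}$, so that $\lim_kB_k=\hat B$. We regard $u_1\cup u_2\cup u_3$ as a class in $H^3(\Gamma_k;B_k)$, with trivial coefficients. We claim that
\begin{equation}
\label{eq:triple}
  \langle u_1\cup u_2\cup u_3,(\psi_k)_*c\rangle=\pm t_1^\nu f\quad\text{in }B_k,
\end{equation}
where the sign and the integer $\nu$ do not depend on $k$.

The obstruction to lifting $Z_k\to K(\Gamma_k,1)$ to $K(\tilde\Gamma_k,1)$, relative to $K(\tilde\Gamma_k,1)$, is a class
\[
  w\in H^2(Z_k,K(\tilde\Gamma_k,1);\Lambda_k\otimes\Lambda_k)\cong H^2(V,\partial V;\Lambda_k\otimes\Lambda_k).
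\]
Up to sign, its image in absolute cohomology is the extension class $u_2\cup u_3$, and its value on $\Delta_i$ is the image of $r_i$. So the left side of \eqref{eq:triple} is $\pm\langle u_1\cup w,[V]\rangle$, computed in $(V,\partial V)$.

On $V$, the crossed homomorphism $u_1$ takes the value $1$ on $a_1$ and $0$ on the other $a_i$. It is therefore Poincar\'e dual to the disk $\Delta_1$ with coefficient $\pm t^\nu$, where $\nu$ depends only on the choice of base paths. Hence $\langle u_1\cup w,[V]\rangle=\pm t^\nu\otimes w(\Delta_1)$. This proves \eqref{eq:triple}.

Suppose that $c$ lifts to $H_3\PP Y$. The $\psi_k$ give a homomorphism from $\pi_1\PP Y$ to $\lim_k\Gamma_k=\hat\Lambda^3\rtimes\langle t\rangle$. So the $u_i$ lift to cocycles on $\PP Y$ with values in $\hat\Lambda$. Evaluate their cup product on a singular cycle lifting $c$. The result is represented by an element of the ordinary tensor product $\hat\Lambda\otimes\hat\Lambda\otimes\hat\Lambda$. By \eqref{eq:triple}, its image in $\hat B$ is $\pm t_1^\nu f$. Thus $f$ is a finite sum of products $p(t_1)q(t_2)z(t_3)$, contrary to its choice. Now apply \ref{sec:obstruction}.
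\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(a)]
By Proposition \ref{prop:connected}(a), there is a finite wedge of circles $X$ and a coalgebra map $h\colon\Si X\to Y$ that is surjective on $\pi_1$. The homology of $\cof(h)$ is free and concentrated in degree $2$. So the spectrum $\fib(h)$ is a wedge of copies of $\Si S^1$. By Proposition \ref{prop:connected}(b), a basis of $\pi_1\fib(h)$ lifts to $\pi_1\fib(\PP h)$. Taking adjoints exhibits $Y$ as the cofiber of a coalgebra map
\[
  \rho\colon\Si\textstyle\bigvee S^1\to\Si X .
\]
This map is given by a family of elements of $\pi_1\T X=\hat F$, where $F=\pi_1X$ is free on $x_1,\dots,x_n$.

Every $r\in\hat F$ can be written as $r=w_r\prod_i[x_i,r_i]$ with $w_r\in F$ and $r_i\in\hat F$. This follows by successive approximation, since each element of $\gamma_{m+1}F/\gamma_{m+2}F$ has the form $\prod_i[x_i,s_i]$ with $s_i\in\gamma_mF$. Fix one such expression for each $r$. Form $X'$ from $X$ by attaching a $1$-cell $z_r$ for each $r\in\hat F$, and then a $2$-cell along each word $z_r^{-1}w_r\prod_i[x_i,z_{r_i}]$.

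The inclusion $X\to X'$ is a homology isomorphism. Hence $\Si X\simeq\Si X'$ as coalgebras, and $\pi_1\T X'\cong\hat F$. There are now two homomorphisms $\pi_1X'\to\hat F$ that extend $F\to\hat F$: the one induced by the unit, and the surjection $z_r\mapsto r$. They agree, because $F$ maps onto every nilpotent quotient of $\pi_1X'$.

So $\pi_1X'\to\pi_1\T X'$ is surjective, and $\rho$ is the stabilization of a map of spaces $\bigvee S^1\to X'$. Then $Y$ is the suspension spectrum of the cofiber of that map.
\end{proof}

\section{Background on coalgebras, totalizations, and completion}
\label{sec:background}

\subsection{Coalgebras}
\label{sec:coalgebras}

The following facts are dual to those in \cite[\S4.7]{HA}; see also Riehl-Verity \cite{Riehl_Verity}. The forgetful functor $\coAlgK\to\Sp$ is conservative. It creates colimits, and limits of cosimplicial objects that split in $\Sp$. The cofree coalgebra on $E$ is $\Si\Oi E$, and infinite loop spaces and their retracts are complete. For every coalgebra $Y$, the cofree resolution $Y\to\Si\Cob(Y)$ is a limit cone that splits in $\Sp$.

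Call a coaugmented cosimplicial spectrum \emph{absolute} if every functor out of $\Sp$ carries it to a limit cone. Split cones are absolute, and so are retracts of absolute cones. A cone of coalgebras is called absolute if its underlying cone of spectra is.

\begin{prop}
\label{prop:resolution}
Let $D$ be a cosimplicial pointed space such that each $D^n$ is a retract of an infinite loop space. If $Y\to\Si D$ is an absolute cone of coalgebras, then $\PP Y\simeq\Tot D$.
\end{prop}

\begin{proof}
Each functor $\Cob(-)^m=\Oi\K^m$ factors through $\Sp$, so it carries the cone to a limit cone. Totalizing over $m$ gives $\PP Y\simeq\Tot\T D$. Each $D^n$ is complete, so this is $\Tot D$.
\end{proof}

\begin{rem}
A point-set homotopy coalgebra $Y$ in the sense of \cite{BH} has a cobar construction whose stabilization splits over $Y$. Totalizing that stabilization in $\coAlgK$ gives a coalgebra with the same underlying spectrum. By Proposition \ref{prop:resolution} it has the same $\holim_\Delta\Cob$, and hence the same derived counit. So our criteria for the counit to be an equivalence apply in the setting of \cite{BH}. The counterexamples in Section \ref{sec:examples} are homotopy coherent coalgebras; we do not discuss whether they can be made strict.
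\end{rem}

\subsection{Totalization towers}
\label{sec:towers}

Let $Z$ be a cosimplicial space, and write $\Tot_nZ=\holim_{\Delta^{\leq n}}Z$. This is also the limit of a punctured $(n+1)$-cube whose vertices are among $Z^0,\dots,Z^n$. Let $M^n$ be the limit of the punctured codegeneracy $n$-cube, and let $Z^n\to M^n$ be the matching map. Then $\Tot_nZ\to\Tot_{n-1}Z$ is a base change of
\[
  Z^n\longrightarrow(Z^n)^{\partial\Delta^n}\times_{(M^n)^{\partial\Delta^n}}M^n ;
\]
see \cite[Ch.~X]{BK} and \cite{BH}. If $Z$ is pointed, the fiber of this map is $\Omega^n$ of the total fiber of the codegeneracy cube. In general, suppose that for every $n$ all fibers of the $n$-th matching map are nonempty and $n$-connected. Then $Z^0$ and the fibers of the tower are nonempty and connected, and hence so is $\Tot Z$.

\subsection{Realizations}
\label{sec:realizations}

We use three facts about geometric realization.
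\begin{itemize}
\item[(i)] $\Oi$ preserves realizations of $0$-connective spectra \cite[1.4.3.9]{HA}.
\item[(ii)] Realization preserves a pullback $X_\bullet\times_{B_\bullet}X'_\bullet$ of simplicial spaces if every $B_m$ is connected \cite[5.5.6.17]{HA}.
\item[(iii)] Realization commutes with arbitrary products of simplicial objects in pointed connected spaces.
\end{itemize}
For (iii), model pointed connected spaces by simplicial groups. Products are then computed strictly, and realization is the diagonal of a bisimplicial group.

\subsection{Completion}
\label{sec:completion}

Let $X$ be a pointed connected space, and let $\{\ZZ_nX\}$ be its Bousfield-Kan tower, with limit $\ZZ_\infty X$.
\begin{itemize}
\item[(i)] There is a natural equivalence $\T X\simeq\ZZ_\infty X$ under $X$; see \cite{Carlsson}, \cite{Arone_Kankaanrinta}, and \cite[\S9]{Bousfield_cosimplicial}.
\item[(ii)] Each $\ZZ_nX$ is nilpotent. If $X$ is nilpotent, then $\pi_iX\to\{\pi_i\ZZ_nX\}_n$ is a pro-isomorphism for all $i$, and in particular $X$ is complete \cite[III.5]{BK}.
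\item[(iii)] If $F$ is a free group, the maps to the complete spaces $K(F/\gamma_mF,1)$ identify $\ZZ_\infty K(F,1)$ with $K(\hat F,1)$, where $\hat F=\lim_mF/\gamma_mF$ \cite[IV.5]{BK}.
\end{itemize}

\end{document}
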